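\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ek}{\mathbf e_k}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Heilbronn sums and Waring's problem]{Heilbronn sums and Waring's problem modulo high powers of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $k\ge1$. We prove that
$$
\max_{\gcd(a,p)=1}\left|\sum_{n=1}^{p-1}\exp\left(2\pi i a n^{p^{k-1}}/p^k\right)\right|\ll p^{1-\eta},
\qquad \eta=\exp(-C\log^3 2k),
$$
with absolute constants. The earlier explicit savings decay exponentially in $k$. We also prove that for $p\ge k^2$ every $p$-adic integer is a sum of at most $(2k)^C$ powers with exponent $p^{k-1}$.
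\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $k\ge 1$ and put $\cR_k=\Z/p^k\Z$. The residues $n^{p^{k-1}}$, $1\le n\le p-1$, form a subgroup $\cH_k$ of $\cR_k^*$ of order $p-1$. They are the reductions of the roots of unity in $\Z_p$. We write $\ek(z)=\exp(2\pi iz/p^k)$ and consider the sums
$$
S_k(a)=\sum_{x\in\cH_k}\ek(ax),\qquad \gcd(a,p)=1.
$$

For $k=2$ this is Heilbronn's sum. Heath-Brown~\cite{HB} was the first to estimate it nontrivially. His bound was sharpened by Heath-Brown and Konyagin~\cite{HBK}, and then by Shkredov~\cite{Shk} to $O(p^{5/6}\log^{1/6}p)$. For every fixed $k$, Bourgain and Chang~\cite{BC} obtained
\begin{equation}\label{eq:BC}
S_k(a)=O_k\left(p^{1-\delta_k}\right)\qquad\text{with some }\delta_k>0 .
\end{equation}
Malykhin~\cite{Mal} gave an explicit $\delta_k$, which decays exponentially in $k$, as in Weyl's inequality. We know of no earlier bound with a slower decay. Here we obtain $\delta_k=\exp(-C\log^3 2k)$.

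Next, let $g(k,p)$ be the least $g$ such that every element of $\cR_k$ is a sum of $g$ elements of $\cH_k\cup\{0\}$. Every element of $1+p^k\Z_p$ is a $p^{k-1}$-th power. Hence the Waring number of $\Z_p$ for the exponent $p^{k-1}$ is $g(k,p)$ or $g(k,p)+1$. For earlier work on the $p$-adic Waring problem see Bovey~\cite{Bov} and Voloch~\cite{Vol}. Some sum of three elements of $\cH_k$ is exactly divisible by $p$, and its powers give $g(k,p)\le(3^k-1)/2$. Counting gives $g(k,p)\ge k$. To our knowledge, all previous upper bounds that are uniform in large $p$ are exponential in $k$. We show that the true growth is polynomial.

Both results rest on sums of $j^{O(1)}$ roots of unity that are exactly divisible by $p^j$. The use of the pigeonhole principle together with Dobrowolski's theorem in Waring's problem goes back to Konyagin~\cite{Kon}. For the exponential sums we follow the general plan of Bourgain, Glibichuk and Konyagin~\cite{BGK}. Our sum-product estimate uses the polarization martingale of Ar\i kan~\cite{Ari} and the entropy method of Gowers, Green, Manners and Tao~\cite{GGMT}. The last step, in which invariance and H\"older's inequality lead to a multilinear sum over sumsets, is the one used in~\cite{KS,BG,DGGGST}.

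\section{Notation}

The relations $A=O(B)$, $A\ll B$ and $B\gg A$ mean that $|A|\le cB$ with an absolute constant $c$. The letters $c,C,C_0,C_1,\ldots$ also stand for positive absolute constants.

For $u\in\F_p^*$, we let $\omega(u)$ be the element of $\cH_k$ that reduces to $u$. An element of $\cR_k$ has \emph{valuation} $j<k$ if it is $p^j$ times a unit. We note that $-1\in\cH_k$.

For a polynomial $F$, we write $\|F\|$ for the sum of the absolute values of its coefficients and $M(F)$ for its Mahler measure. The polynomial $\lfloor F\rfloor$ is obtained by rounding each coefficient down. An irreducible integer polynomial is called \emph{cyclotomic} if it divides a difference of two distinct monomials.

The Shannon entropy $H$ and the mutual information $I$ are always taken to base $p$.

\section{Our results}

We begin with Waring's problem.

\begin{theorem}\label{thm:W}
For every $k\ge1$ and every odd prime $p\ge k^2$ we have
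$$
g(k,p)\le(2k)^C.
$$
\end{theorem}

Some lower bound on $p$ is necessary. Indeed, $(g(k,p)+1)^{p-1}\ge p^k$, so no polynomial bound holds when $p\le k^{1-\varepsilon}$ with a fixed $\varepsilon>0$.

Our second result is a sum-product estimate for dense subsets of $\cH_k$-invariant sets. Its entropy hypothesis excludes ideals.

\begin{theorem}\label{thm:SP}
There are absolute constants $c,C,k_0$ with the following property. Let $k\ge k_0$ and $\log p\ge k^C$, and put
$$
l=\lceil k/2\rceil,\qquad \varepsilon=\exp(-C\log^2k).
$$
Suppose that the nonempty sets $\cA\subseteq\cB\subseteq\cR_k$ satisfy
$$
\cH_k\cB=\cB,\qquad p^{-\varepsilon}|\cB|\le|\cA|\le p^{0.7k},\qquad H(X\bmod p^l)\ge0.66\,l,
$$
where $X$ is uniformly distributed on $\cA$. Then
$$
\max\{|\cA+\cA|,|\cA-\cA|\}\ge|\cA|\,p^{ck/\log^2k}.
$$
\end{theorem}

From it we derive our bound on the sums $S_k(a)$.

\begin{theorem}\label{thm:S}
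Uniformly in $k\ge1$ and in odd primes $p$, we have
$$
\max_{\gcd(a,p)=1}|S_k(a)|\ll p^{1-\eta_k},\qquad \eta_k=\exp(-C\log^32k).
$$
\end{theorem}

In particular, Theorem~\ref{thm:S} is nontrivial for
$$
k\le\exp\left(c(\log\log p)^{1/3}\right),
$$
while an exponentially small saving is only useful for $k\ll\log\log p$. The gain is for large $k$, and we do not improve the known bounds for $k=2$. Theorem~\ref{thm:W} suggests that one can take $\eta_k=(2k)^{-C}$, but we do not prove this.

\section{Tools}

We need the following bound for the truncated logarithm, due to Mit'kin~\cite{Mit} and Heath-Brown~\cite{HB}.

\begin{lemma}\label{lem:HB}
For any $r\in\F_p$, the equation $\sum_{n=1}^{p-1}x^n/n=r$ has $O(p^{2/3})$ solutions $x\in\F_p$.
\end{lemma}

The next statement is a weak form of a theorem of Amoroso and David~\cite{AD}. In one variable it follows from the theorem of Dobrowolski~\cite{Dob}.

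\begin{lemma}\label{lem:AD}
If $G\in\Z[x,y,z]$ is irreducible, nonconstant and not cyclotomic, then $\log M(G)\gg1/\deg G$.
\end{lemma}

We use the Balog--Szemer\'edi--Gowers theorem~\cite[Theorem~2.29]{TV}, combined with the Pl\"unnecke--Ruzsa inequalities, in the following form.

\begin{lemma}\label{lem:BSG}
Let $\cB,\cB',\Lambda$ be nonempty finite subsets of an abelian group with $|\Lambda|\le K\min\{|\cB|,|\cB'|\}$, where $K\ge1$. Suppose that $x+x'\in\Lambda$ for at least $\delta|\cB||\cB'|$ pairs $(x,x')\in\cB\times\cB'$. Then some $\cA\subseteq\cB$ satisfies
$$
|\cA|\gg\delta|\cB|\qquad\text{and}\qquad|\cA\pm\cA|\le(2K/\delta)^{C_1}|\cA|.
$$
\end{lemma}

We also recall the inequality of Kaimanovich and Vershik~\cite{KV}: for independent $X,Y,Z$,
\begin{equation}\label{eq:KV}
H(X+Y+Z)-H(X+Y)\le H(X+Z)-H(X).
\end{equation}
Finally, we record an entropy version of the standard projection estimate.

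\begin{lemma}\label{lem:proj}
Let $p$ be large and let $Z,Z'$ be independent random elements of $\F_p$. If $\Theta\subseteq\F_p^*$ and $|\Theta|\ge p^{0.999}$, then
$$
\E_{\tau\in\Theta}H(Z+\tau Z')\ge1-(1-H(Z))(1-H(Z'))-0.01.
$$
\end{lemma}

\begin{proof}
Sort the values of $Z$ of probability at least $p^{-2}$ into dyadic classes according to their probability. The other values form one exceptional class, of mass at most $1/p$. Let $p^a$ be the size of the class containing $Z$. There are $O(\log p)$ classes, so $\E a\ge H(Z)-o(1)$. Define $a'$ from $Z'$ in the same way.

Condition on a pair of nonexceptional classes. Two distinct pairs $(z,z')$ give the same value of $z+\tau z'$ for at most one $\tau$. So the collision probability of $Z+\tau Z'$ is on average at most $4p^{-a-a'}+p^{-0.999}$. By Jensen's inequality, its average entropy is at least
$$
\min\{a+a',0.999\}-o(1)\ge1-(1-a)(1-a')-0.001-o(1).
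$$
Conditioning does not increase entropy, and $a,a'$ are independent. Averaging over the classes gives the result.
\end{proof}

\section{Short sums of prescribed valuation}

We first give a way to make two polynomials almost coprime.

\begin{lemma}\label{lem:coprime}
Let $d\ge2$ and let $N\ge C_2d^2$ be a prime. Let $F,P\in\Z[x,y,z]$ be nonzero, with $\deg F\le d$ and $\|P\|\le e^d$. Then every nonconstant irreducible common factor of $F$ and $P(x^N,y^N,z^N)$ is cyclotomic.
\end{lemma}

\begin{proof}
Let $G$ be a common factor that is not cyclotomic. We may assume that it involves $x$. We claim that the polynomials $G(\zeta x,y,z)$, $\zeta^N=1$, are pairwise coprime over $\mathbb C$.

The absolutely irreducible factors of $G$ are conjugate. Up to a scalar, each is defined over a field of degree at most $d$. Each also has two monomials whose exponents of $x$ differ by some $a\in[1,d]$. If the substitution $x\mapsto\zeta x$ with $\zeta\ne1$ took one factor to a multiple of another, then $\zeta^a$ would lie in a field of degree at most $d^2<N-1$. This is impossible, and the claim follows.

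Thus the primitive integer polynomial $\prod_\zeta G(\zeta x,y,z)$ divides $P(x^N,y^N,z^N)$. Hence $M(G)^N\le\|P\|\le e^d$, which contradicts Lemma~\ref{lem:AD} if $C_2$ is large.
\end{proof}

Let $\fm$ be the ideal of $\Z[x,y,z]$ generated by $x-z-3$ and $y-z-1$.

\begin{lemma}\label{lem:id}
For every $j\ge1$ there are $F_j\in\Z[x,y,z]$ and a nonzero $c_j\in\Z[z]$ such that
$$
F_j\equiv c_j(z)(x-z-3)^j\pmod{\fm^{j+1}},
$$
and each of $\|F_j\|$, $\deg F_j$, $\log\|c_j\|$, $\deg c_j$ is at most $(2j)^{C_3}$.
\end{lemma}

\begin{proof}
Put $J=j+1$. Given $N\ge1$, let $D=25J^2N^2$. Consider the $2^{D^3}$ polynomials $P$ with coefficients in $\{0,1\}$ and degree less than $D$ in each variable. Expand
$$
P\left((z+3+X)^N,(z+1+Y)^N,z^N\right)
$$
in $X,Y,z$. At most $3J^2ND$ coefficients belong to monomials of degree less than $J$ in $X,Y$. Each of them is an integer in $[0,D^315^{ND}]$, and so takes at most $2^{8ND}$ values. Since $24J^2N^2D^2<D^3$, two polynomials agree in all these coefficients. Their difference $P_N$ is nonzero and satisfies
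$$
P_N(x^N,y^N,z^N)\in\fm^J,\qquad\|P_N\|\le D^3.
$$

Let $d$ be a large constant multiple of $J^2$, and choose a prime $N\in[C_2d^2,2C_2d^2]$. Put
$$
A=P_1,\qquad B=P_N(x^N,y^N,z^N),\qquad G=\gcd(A,B).
$$
By Lemma~\ref{lem:coprime}, all irreducible factors of $G$ are cyclotomic. Distinct monomials in $z+3$, $z+1$, $z$ are distinct polynomials, so $G(z+3,z+1,z)\ne0$.

Now eliminate $y$ from the coprime polynomials $A/G$ and $B/G$. That is, let $\Phi$ be their resultant in $y$, or one of them if it does not involve $y$. Then $\Phi\in\Z[x,z]$ is nonzero and
\begin{equation}\label{eq:res}
G\Phi=U_1A+U_2B
\end{equation}
with polynomials $U_1,U_2$ of degree $J^{O(1)}$. Write $\Phi=(x-z-3)^e\Psi$ with $\Psi(z+3,z)\ne0$, and set
$$
T=G\Psi\,(x-z-3)^j,\qquad c_j(z)=G(z+3,z+1,z)\Psi(z+3,z).
$$
Then $c_j\ne0$ and $T\equiv c_j(z)(x-z-3)^j\pmod{\fm^J}$. An integer factor $f$ of a nonzero $F\in\Z[x,y,z]$ satisfies $\|f\|\le8^{\deg F}\|F\|$. Hence $e$, the degrees of $T$ and $c_j$, and the logarithms of $\|T\|$ and $\|c_j\|$ are all at most $J^{O(1)}$.

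It remains to shorten $T$. Let $w=(x-z)/3$, so that $\|w\|=2/3$. For a suitable $n=J^{O(1)}$ we have
$$
\|T-T(1-w^n)^e\|\le\|T\|\left(\left(1+(2/3)^n\right)^e-1\right)\le1.
$$
On the other hand, $x-z-3$ divides $1-w^n$. So by~\eqref{eq:res},
$$
T(1-w^n)^e=V_1A+V_2B
$$
with $V_1,V_2\in\Q[x,y,z]$ of degree $J^{O(1)}$. Put
$$
F_j=T-\lfloor V_1\rfloor A-\lfloor V_2\rfloor B.
$$
This is an integer polynomial of degree $J^{O(1)}$, congruent to $T$ modulo $\fm^J$. Moreover,
$$
\|F_j\|\le1+\|V_1-\lfloor V_1\rfloor\|\,\|A\|+\|V_2-\lfloor V_2\rfloor\|\,\|B\|\le J^{O(1)},
$$
as required.
\end{proof}

For $u\in\F_p\setminus\{0,-1,-3\}$ we put
$$
\theta(u)=\left(\omega(u+3),\omega(u+1),\omega(u)\right)\in\cH_k^3.
$$
We call $u$ \emph{good} if $F_j(\theta(u))$ has valuation $j$ for all $1\le j<k$. We also fix the integer $\ell=\lceil(2k)^{C_3}\rceil$.

\begin{lemma}\label{lem:good}
If $k\ge2$ and $\log p\ge(2k)^{C_4}$, then all but $O(p^{2/3})$ elements of $\F_p$ are good.
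\end{lemma}

\begin{proof}
Both generators of $\fm$ vanish modulo $p$ at $\theta(u)$. Therefore $u$ is good provided that $c_j(u)\ne0$ in $\F_p$ for all $j<k$, and
$$
\omega(u+3)-\omega(u)\not\equiv3\pmod{p^2}.
$$
Since $p>\|c_j\|$, the first condition excludes at most $k\ell$ elements. If the second one fails, put $v=u/3$ and divide by $\omega(3)$. We find that $(v+1)^p-v^p$ has a prescribed value modulo $p^2$. As
$$
\frac{(v+1)^p-v^p-1}{p}\equiv-\sum_{n=1}^{p-1}\frac{(-v)^n}{n}\pmod p,
$$
Lemma~\ref{lem:HB} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:W}}

We may assume that $k\ge2$. We may also assume that $p$ is large, since otherwise $p^k$ is bounded.

Suppose first that $\log p\ge(2k)^{C_4}$, and choose a good $u$. Put $b_0=1$ and $b_j=F_j(\theta(u))$ for $1\le j<k$. Each $b_j$ has valuation $j$ and is a sum of at most $\ell$ elements of $\cH_k$. Choosing one digit at a time, we can write any element of $\cR_k$ as $\sum_{j<k}t_jb_j$ with $t_j\in\cH_k\cup\{0\}$. Hence $g(k,p)\le k\ell$.

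Now suppose that $\log p<(2k)^{C_4}$. Let $\gamma$ generate $\cH_k$, let $d$ be the least integer with $2^d>p^k$, and choose a prime $N\in[C_2d^2,2C_2d^2]$. By the pigeonhole principle there are nonzero $A,P\in\Z[x]$, of degree less than $d$ and with coefficients $0,\pm1$, such that $A(\gamma)=P(\gamma^N)=0$ in $\cR_k$.

Put $B=P(x^N)$ and $G=\gcd(A,B)$. By Lemma~\ref{lem:coprime}, $G$ is a product of cyclotomic factors. Since $p\ge k^2$, we have $\deg G<d\le\varphi(p-1)$, where $\varphi$ is the Euler function. As $\gamma$ has order $p-1$ modulo $p$, it follows that $G(\gamma)$ is a unit.

For any integer $b$ we can write $bG=V_1A+V_2B$ with $V_1,V_2\in\Q[x]$ of degree at most $Nd$. The integer polynomial
$$
F=bG-\lfloor V_1\rfloor A-\lfloor V_2\rfloor B
$$
satisfies $F(\gamma)=bG(\gamma)$ and $\|F\|\le2(Nd+1)d$. Therefore
$$
g(k,p)\ll d^4\ll(k\log p)^4\le(2k)^{O(1)},
$$
and the theorem follows.

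\section{Proof of Theorem~\ref{thm:SP}}

Put
$$
s=2\ell k^2,\qquad m=\lceil\log_2(\ell s)\rceil,\qquad n=200m^2,\qquad Q=2^{n+1}\ell s.
$$
Then $m\ll\log k$ and $\log Q\ll\log^2k$. We take $C$ so large that $2\varepsilon Q^3\le1/10$ and that Lemma~\ref{lem:good} applies. Suppose, for a contradiction, that $|\cA\pm\cA|\le K|\cA|$ with $K=p^{ck/\log^2k}$.

\subsection*{Dilates of $\cA$}
For $\gamma\in\cH_k$ let $f(\gamma)=|\cA\cap\gamma\cA|/|\cB|$, and put
$$
\Theta=\{\gamma\in\cH_k:\ f(\gamma)\ge1/p\}.
$$
The function $f$ is positive definite. Thus $f=\sum_\chi f_\chi\chi$, where $\chi$ runs over the characters of $\cH_k\cong\F_p^*$, with $f_\chi\ge0$ and $\sum_\chi f_\chi=f(1)\le1$. By the Cauchy--Schwarz inequality over the orbits in $\cB$, the mean value of $f$ is at least $|\cA|^2/|\cB|^2\ge p^{-2\varepsilon}$. In particular, $1\in\Theta$ and $|\Theta|\ge p^{0.999}$.

Let $\mathcal Q=\{0,\ldots,Q-1\}^3$, and write $\theta^{\ba}=\theta_1^{a_1}\theta_2^{a_2}\theta_3^{a_3}$. By the Weil bound, the average of $\chi_1(u+3)\chi_2(u+1)\chi_3(u)$ over $u\ne0,-1,-3$ is $O(p^{-1/2})$ unless all three characters are trivial. Expanding $f$ and using $f_\chi\ge0$, we obtain
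$$
\E_u\prod_{\ba\in\mathcal Q}f\left(\theta(u)^{\ba}\right)\ge p^{-2\varepsilon Q^3}-O(p^{-1/2}).
$$
Since $0\le f\le1$, Lemma~\ref{lem:good} gives a good $u$ for which this product is at least $1/p$. We fix such a $u$ and write $\theta=\theta(u)$. Then $\theta^{\ba}\in\Theta$ for all $\ba\in\mathcal Q$.

For $\gamma\in\Theta$, Ruzsa's triangle inequality with $\cA\cap\gamma\cA$ as the middle set gives $|\cA\pm\gamma\cA|\le pK^2|\cA|$. A second application, with middle set $\gamma\cA$, gives
\begin{equation}\label{eq:dil}
|\cA\pm\gamma\gamma'\cA|\le p^2K^4|\cA|,\qquad\gamma,\gamma'\in\Theta.
\end{equation}

\subsection*{Sources}
A \emph{source} is a finitely supported probability distribution on the set of probability measures on $\cR_k$. Finitely valued random variables $X\in\cR_k$ and $Y$ define a source $(X\mid Y)$, namely the distribution of the conditional law of $X$ given $Y$. Every source arises in this way.

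For $W=(X\mid Y)$ we put
$$
H(W)=H(X\mid Y),\qquad h_i(W)=H(X\bmod p^{i+1}\mid X\bmod p^i,Y).
$$
Thus $H(W)=\sum_{i<k}h_i(W)$. We also put
$$
\overline H(W)=\sum_{i<l}h_i(W)=H(X\bmod p^l\mid Y).
$$
For $b\in\cR_k$ let $bW=(bX\mid Y)$. For independently realised sources let $W*W'=(X+X'\mid Y,Y')$, and let $W^{*r}$ be the $r$-fold convolution. Convolution does not decrease $H$ or $\overline H$.

Following~\cite{Ari}, we take two independent copies of $(X,Y)$ and define
$$
W^+=(X_1+X_2\mid Y_1,Y_2),\qquad W^-=(X_1\mid X_1+X_2,Y_1,Y_2).
$$
Put $d(W)=H(W^+)-H(W)=I(X_1;X_1+X_2\mid Y_1,Y_2)$. The chain rule and the data processing inequality give
\begin{equation}\label{eq:pm}
H(W^\pm)=H(W)\pm d(W),\qquad\overline H(W^\pm)\ge\overline H(W)-d(W).
\end{equation}

We need the following exchange inequality, a form of the fibring inequality of~\cite{GGMT}. If $LW=\gamma_1W*\cdots*\gamma_rW$, then
\begin{equation}\label{eq:ex}
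H(L(W^+))+H(L(W^-))\le2H(LW).
\end{equation}
Indeed, $L(W^+)=(LW)^+$. Both $L(W^-)$ and $(LW)^-$ describe the variable $\sum_i\gamma_iX_{i1}$. The first is conditioned on all the sums $X_{i1}+X_{i2}$, and the second only on $\sum_i\gamma_i(X_{i1}+X_{i2})$. Hence $H(L(W^-))\le H((LW)^-)$, and~\eqref{eq:ex} follows from~\eqref{eq:pm}.

For $i\ge0$ we define
$$
D_i(W)=\E_{\tau\in\Theta}H\left((W*\tau W)^{*2^i}\right)-H(W).
$$
Clearly $0\le D_0\le D_1\le\cdots\le k$ and $d(W)\le D_1(W)$. By~\eqref{eq:pm} and~\eqref{eq:ex},
\begin{equation}\label{eq:D}
\begin{split}
D_i(W^+)+D_i(W^-)&\le2D_i(W),\\
D_i(W^+)&=D_{i+1}(W)-d(W).
\end{split}
\end{equation}

Our initial source is $W_0=(\sigma\theta^{\ba}X\mid\sigma,\ba)$, where $X\in\cA$, $\sigma\in\{\pm1\}$ and $\ba\in\mathcal Q$ are uniform and independent. We have
$$
H(W_0)\le0.7k,\qquad\overline H(W_0)\ge0.66\,l.
$$
Add one more independent copy of $X$ to the four summands in $D_1(W_0)$, and apply~\eqref{eq:KV} and~\eqref{eq:dil}. If $c$ is small and $k_0$ is large, this gives
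$$
D_1(W_0)\le4\log_p(p^2K^4)\le\Delta,\qquad\text{where }\Delta=10^{-6}k/m^2.
$$

\subsection*{A source of slow growth}
Let $W_{t+1}$ be $W_t^+$ or $W_t^-$, according to independent fair coin tosses. By~\eqref{eq:D}, the sequence $D_1(W_t)$ is a supermartingale. Hence the sum $\Sigma=\sum_{t<n}d(W_t)$ satisfies
$$
\E\Sigma\le n\Delta\le k/3000.
$$

Put $\lambda=1+1/m$ and
$$
\Gamma(W)=\frac1m\sum_{i\ge0}\lambda^{-i-1}D_i(W).
$$
The weights add up to $1$, and those with $i\ge m$ add up to $\lambda^{-m}>1/3$. Thus $D_m/3\le\Gamma\le k$. From~\eqref{eq:D} we get $\Gamma(W^+)+\Gamma(W^-)\le2\Gamma(W)$ and
$$
\Gamma(W^+)=\lambda\Gamma(W)-D_0(W)/m-d(W)\ge\lambda\Gamma(W)-2D_1(W).
$$
Suppose that $\Gamma(W)\ge4mD_1(W)$. Then, for some $\rho\in[1/(2m),1]$,
$$
\Gamma(W^+)=(1+\rho)\Gamma(W),\qquad\Gamma(W^-)\le(1-\rho)\Gamma(W).
$$
Since $\sqrt{1+\rho}+\sqrt{1-\rho}\le2-\rho^2/4$, it follows that
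$$
\frac{\sqrt{\Gamma(W^+)}+\sqrt{\Gamma(W^-)}}2\le\left(1-\frac1{32m^2}\right)\sqrt{\Gamma(W)}.
$$

Let $T$ be the first $t<n$ with $\Gamma(W_t)<4mD_1(W_t)$, and let $T=n$ if there is none. Optional stopping gives $\E D_1(W_T)\le\Delta$. Treating $T<n$ and $T=n$ separately, we obtain
$$
\E\sqrt{\Gamma(W_T)}\le\sqrt{4m\Delta}+\sqrt k\,e^{-n/(32m^2)}\le\frac13\sqrt{k/3000}.
$$
By Markov's inequality, there is an outcome with $\Sigma\le k/1000$ and $\Gamma(W_T)\le k/3000$. Let $W$ be the corresponding source $W_T$, and put $V_\tau=W*\tau W$. Then $D_m(W)\le k/1000$, and~\eqref{eq:pm} yields
\begin{equation}\label{eq:upper}
\E_{\tau\in\Theta}H\left(V_\tau^{*2^m}\right)\le0.702k,\qquad\overline H(W)\ge0.65\,l.
\end{equation}

\subsection*{Filling the digits}
Fix $\tau\in\Theta$ and write $V=V_\tau=(X\mid Y)$. Let $\phi=\pm\theta^{\mathbf b}$, where $\mathbf b$ has nonnegative entries with sum at most $\ell$. The total variation distance between the sources $\phi W_0$ and $W_0$ is at most $\ell/Q$. The operations $W\mapsto W^\pm$ and $W\mapsto W*\tau W$ commute with dilation by $\phi$, and each of them at most doubles this distance. So the distance between $\phi V$ and $V$ is at most $2^{n+1}\ell/Q=1/s$.

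For $b\in\cR_k$ and $r\ge1$ define
$$
\kappa_r(b)=H(V^{*r}*bV)-H(V^{*r})=I(X;Z+bX).
$$
Here $Z$ is the variable of an independent realisation of $V^{*r}$. From now on, all entropies are conditional on $Y$ and on the side information of $Z$.

By~\eqref{eq:KV}, $\kappa_r(b)$ does not increase with $r$. Since $\sum_r\kappa_r(1)\le k$, we get $\kappa_s(1)\le k/s$. Entropies lie in $[0,k]$, so the bound on the distance gives $\kappa_s(\phi)\le2k/s$.

Next, if $X,Z,Z'$ are independent, then
\begin{align*}
I(X;Z+Z'+(b+b')X)&\le I(X;Z+bX,Z'+b'X)\\
&\le I(X;Z+bX)+I(X;Z'+b'X).
\end{align*}
That is, $\kappa_{r+r'}(b+b')\le\kappa_r(b)+\kappa_{r'}(b')$. Each $F_j(\theta)$ with $j<k$ is a sum of at most $\ell$ terms $\phi$ as above, and $2^m\ge\ell s$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_{2^m}(F_j(\theta))\le2\ell k/s=1/k,\qquad1\le j<k.
\end{equation}

By~\eqref{eq:upper} there is $i_0<l$ with $h_{i_0}(W)\ge0.65$. Let $l\le i<k$ and put $b=F_{i-i_0}(\theta)$, which has valuation $i-i_0$. Let $U=X\bmod p^{i_0}$, and let $Z$ belong to $V^{*2^m}$. The variable $U$ determines $bX\bmod p^i$, so
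$$
H\left((Z+bX)\bmod p^{i+1}\mid U\right)\ge H(Z\bmod p^i)+h_{i_0}(V).
$$
Subtracting $H(Z\bmod p^{i+1})$, we find that
$$
h_{i_0}(V)-h_i\left(V^{*2^m}\right)\le I\left(X;(Z+bX)\bmod p^{i+1}\mid U\right)\le\kappa_{2^m}(b).
$$
We sum over $i$ and use~\eqref{eq:kappa} together with $\overline H(V^{*2^m})\ge\overline H(W)$. This gives
\begin{equation}\label{eq:lower}
H\left(V_\tau^{*2^m}\right)\ge0.65\,l+(k-l)h_{i_0}(V_\tau)-1.
\end{equation}

Finally, write $V_\tau=(X_1+\tau X_2\mid Y_1,Y_2)$, and condition also on $X_1$ and $X_2$ modulo $p^{i_0}$. Then the next digit of $X_1+\tau X_2$ is a translate of $Z_1+\tau Z_2$, where $Z_1,Z_2\in\F_p$ are the next digits of $X_1,X_2$. Lemma~\ref{lem:proj}, averaged over the conditioning, gives
$$
\E_{\tau\in\Theta}h_{i_0}(V_\tau)\ge1-0.35^2-0.01>0.86.
$$
So the average of the right hand side of~\eqref{eq:lower} is at least $0.75k-2$. For large $k$ this contradicts~\eqref{eq:upper}, and the theorem is proved.

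\section{Proof of Theorem~\ref{thm:S}}

Let $\mu$ be the uniform measure on $\cH_k$, and put
$$
s_k=2^{\lceil C_0\log^32k\rceil}
$$
with a large constant $C_0$. We first prove by induction on $k$ that if $\log p\ge s_k^2$, then
\begin{equation}\label{eq:ind}
\mu^{*s}(\Lambda)\le p^{-1/s_k}\qquad\text{for all }s\ge s_k\text{ and }|\Lambda|\le p^{2k/3}.
\end{equation}
The condition on $\Lambda$ is invariant under translation, so it is enough to treat $s=s_k$.

Let $k_1\ge k_0$ be a large constant, chosen before $C_0$. For $k\le k_1$ we apply~\eqref{eq:BC} to the moduli $p,\ldots,p^k$. If $C_0$ is large, Fourier inversion shows that $\mu^{*s_k}(x)\le2p^{-k}$ for all $x$, which implies~\eqref{eq:ind}.

Now let $k>k_1$. With $c$ from Theorem~\ref{thm:SP}, put
$$
l=\lceil k/2\rceil,\qquad\epsilon=1/s_k,\qquad\kappa=\frac{ck}{2C_1\log^2k},\qquad L=\lceil k/\kappa\rceil.
$$
We have $L\ll\log^2k$ and $\log^32k-\log^32l\ge\log^2k$. So for large $C_0$ we have $s_k\ge10\cdot2^Ls_l$.

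Suppose that $\mu^{*s_k}(\Lambda_0)>p^{-\epsilon}$ for some $\Lambda_0$ with $|\Lambda_0|\le p^{2k/3}$. For $0\le t\le L$ put $\nu_t=\mu^{*s_k/2^t}$. The support of $\nu_t$ splits into at most $R=2s_k\log p$ level sets
$$
\{x:\ 2^{-i-1}<\nu_t(x)\le2^{-i}\},
$$
and these sets are $\cH_k$-invariant. Put $\delta_t=p^{-\epsilon}R^{-2t}$. Since $\log p\ge s_k^2$, we have $\delta_L\ge p^{-2\epsilon}$.

Assume that $t<L$ and that we have a set $\Lambda_t$ with $\nu_t(\Lambda_t)\ge\delta_t$. As $\nu_t=\nu_{t+1}*\nu_{t+1}$, there are level sets $\cB,\cB'$ of $\nu_{t+1}$ such that the pairs $(x,x')\in\cB\times\cB'$ with $x+x'\in\Lambda_t$ have product measure at least $\delta_{t+1}$. Then both $\cB$ and $\cB'$ have measure at least $\delta_{t+1}$, and there are at least $\delta_{t+1}|\cB||\cB'|/4$ such pairs.

If one of $\cB,\cB'$ has fewer than $p^{-\kappa}|\Lambda_t|$ elements, we call it $\Lambda_{t+1}$ and continue. This cannot happen $L$ times, because $\kappa L\ge k$. So at some step $t<L$ we have
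$$
|\Lambda_t|\le p^\kappa\min\{|\cB|,|\cB'|\}.
$$
There are at most $|\Lambda_t||\cB'|$ pairs with sum in $\Lambda_t$, and therefore $|\cB|\le4p^{2\epsilon}|\Lambda_t|\le p^{0.7k}$. Lemma~\ref{lem:BSG} now gives $\cA\subseteq\cB$ with
\begin{equation}\label{eq:A}
|\cA|\ge p^{-3\epsilon}|\cB|,\qquad|\cA\pm\cA|\le p^{C_1(\kappa+1)}|\cA|<p^{ck/\log^2k}|\cA|.
\end{equation}

Let $X$ be uniform on $\cA$. On $\cB$ the measure $\nu_{t+1}$ is constant up to a factor $2$, so $\Pr(X=x)\le2p^{5\epsilon}\nu_{t+1}(x)$ for all $x$. The reduction of $\mu$ modulo $p^l$ is the uniform measure on $\cH_l$, and $s_k/2^{t+1}\ge s_l$. By the induction hypothesis, $X\bmod p^l$ lies in any given set of size at most $p^{2l/3}$ with probability at most
$$
2p^{5\epsilon-1/s_l}\le2p^{-5\epsilon}\le0.01.
$$
Applying this to the set of values of probability at least $p^{-2l/3}$, we see that $H(X\bmod p^l)\ge0.66\,l$. Thus, for large $C_0$, all hypotheses of Theorem~\ref{thm:SP} hold. This contradicts~\eqref{eq:A} and proves~\eqref{eq:ind}.

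We now deduce the bound
\begin{equation}\label{eq:final}
|S_k(a)|\le3p^{1-1/s_k^3},
\end{equation}
which implies the theorem. It is trivial if $\log p<s_k^2$, so we assume that $\log p\ge s_k^2$. Put $s=s_k$, $\nu=\mu^{*s}$ and
$$
\widehat\mu(b)=\sum_x\mu(x)\ek(bx).
$$
The function $\widehat\mu$ is real and $\cH_k$-invariant, and $\widehat\mu(a)=S_k(a)/(p-1)$. By invariance,
$$
\sum_x\nu(x)\widehat\mu(ax)=\sum_y\mu(y)\widehat\mu(ay)^s=\widehat\mu(a)^s.
$$
Since $s$ is even, H\"older's inequality gives
$$
\widehat\mu(a)^{s^2}\le\sum_x\nu(x)\widehat\mu(ax)^s=\sum_{x,y}\nu(x)\nu(y)\ek(axy).
$$

Let $\Lambda=\{x:\nu(x)>p^{-2k/3}\}$. By~\eqref{eq:ind}, the terms with $x\in\Lambda$ or $y\in\Lambda$ contribute at most $2p^{-1/s}$. By the Cauchy--Schwarz inequality and orthogonality, the other terms contribute at most
$$
p^{k/2}\sum_{x\notin\Lambda}\nu(x)^2\le p^{-k/6}.
$$
Hence $\widehat\mu(a)^{s^2}\le3p^{-1/s}$, and~\eqref{eq:final} follows.

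\end{document}
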